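# Chaos below the Melnikov amplitude in a resonantly controlled oscillator with a non-symmetric potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the onset of chaos, defined as positive topological entropy, in a weakly damped quadratic oscillator driven by a harmonic force and a second resonant excitation. The onset lies strictly below the Melnikov amplitude. For dimensionless damping $\varepsilon\to0$ and all frequencies but two, the relative gap is asymptotic to $\varepsilon^2\ln^6(1/\varepsilon)$ times an explicit log-periodic factor. The first horseshoes appear inside a high-order subharmonic resonance, while the hilltop saddle still has no homoclinic orbit.

## 1. Introduction

We consider the oscillator

$$\ddot x+\alpha\dot x+\delta x+\gamma x^2=\mu\cos\omega t+\mu F\cos(\omega t+\Psi),\qquad \alpha,\delta,\gamma>0. \tag{1}$$

For $F=0$ it is Thompson's model of escape from a potential well [1]. Litak, Syta and Borowiec [2] added the resonant control and obtained the Melnikov amplitude

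$$\mu_c=\frac{\alpha\,\delta^{5/2}\sinh(\pi\omega/\sqrt\delta)}{5\pi\omega^2\gamma R},\qquad R=\sqrt{1+F^2+2F\cos\Psi}. \tag{2}$$

They used it as the border between regular and potentially chaotic motion. The control methods of Chacón [3] and of Lenci and Rega [4] rest on the same criterion.

That criterion concerns only the manifolds of the hilltop saddle. It is known that horseshoes can precede a homoclinic tangency [5], that subharmonic bifurcations accumulate on it [6], and that nearby return maps rescale to Hénon maps [7]. Resonance zones and dissipative separatrix maps are studied in [8,9], and exponentially thin homoclinic zones of maps in [10,11]. We know of no earlier result giving the distance between $\mu_c$ and the actual onset of chaos. Here we find it, with its exact constant.

Sec. 2 extends the Melnikov function to oscillations of finite period. Sec. 3 states the principal result. Its regular and chaotic parts are proved in Secs. 4 and 5, and Sec. 6 concludes. Three lemmas are proved in the appendices.

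## 2. Melnikov analysis

Assume $R>0$. The two forces in (1) add up to one harmonic of amplitude $\mu R$. Put $y=1+\gamma x/\delta$, measure time in units of $\delta^{-1/2}$, and shift its origin. Then

$$\ddot y+\varepsilon\dot y-y+y^2=-\varepsilon f\sin\Omega t,\qquad \varepsilon=\frac{\alpha}{\sqrt\delta},\quad \Omega=\frac{\omega}{\sqrt\delta}. \tag{3}$$

Writing $\mu=\mu_c(1-\eta)$, we have $f=f_c(1-\eta)$ with $f_c=\sinh(\pi\Omega)/(5\pi\Omega^2)$.

Throughout, $\Omega$ is fixed, $0\le\eta\le1$ and $\varepsilon\to0$. Positive constants $c,C$ do not depend on $\varepsilon$ or $\eta$. Let $p=2\pi/\Omega$, and let $\langle t\rangle$ be the distance from $t$ to $p\mathbb Z$. A *periodic solution* has a period in $p\mathbb Z$. The energy is

$$H=\tfrac12\dot y^2+V(y)+\varepsilon fy\sin\Omega t,\qquad V=-\tfrac12y^2+\tfrac13y^3 .$$

For $\varepsilon=0$ the bounded solutions are the saddle $y=0$, the centre $y=1$, the loop $y_\infty=\frac32\cosh^{-2}(t/2)$, and the oscillations $y_T$ of period $T>2\pi$. We place the maximum of $y_T$ at $t=0$. Its energy $E_0(T)$ satisfies (Appendix A)

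$$E_0'>0,\qquad -E_0(T)\sim E_0'(T)\sim72e^{-T}\quad(T\to\infty). \tag{4}$$

For small $\varepsilon$ the saddle continues to a periodic *hilltop solution*.

Following the idea of Lin's method [12], we cut solutions into arcs between consecutive maxima.

**Lemma 1.** Fix $T_->2\pi$. For small $\varepsilon$, all $t$ and all $T\ge T_-$, exactly one solution of (3) on $[t,t+T]$ is uniformly near $y_T(\cdot-t)$ and has $\dot y=0$ at both ends. Denote its initial energy by $E^+(t,T)$ and its final energy by $E^-(t+T,T)$.

(a) The functions $E^\pm$ are $p$-periodic in $t$. They are holomorphic and uniformly bounded for bounded $\operatorname{Im}t$, for $T$ within a distance $r_0$ of $[T_-,\infty)$, and for $\varepsilon$ in a fixed disc. They equal $E_0(T)$ at $\varepsilon=0$, and $E^-(t,T;\varepsilon)=E^+(-t,T;-\varepsilon)$.

(b) Let $\partial_T$ act on the second argument. For real arguments,

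$$(\partial_TE^-)(t+T,T)=e^{-\varepsilon T}\partial_TE^+(t,T)>0. \tag{5}$$

(c) For real $T$ and complex $v,\varepsilon$ with $|v|,|\varepsilon|T\le r_0$,

$$\partial_TE^\pm(t,T+v)=E_0'(T)\,\bigl(1+O(|\varepsilon|T+|v|)\bigr). \tag{6}$$

The limits $E^\pm(t,\infty)$ belong to the corresponding half-infinite arcs, which are asymptotic to the hilltop solution.

At the ends of an arc $\partial_yH>0$. Hence arcs on $[t_n,t_{n+1}]$, with $T_n=t_{n+1}-t_n$, join into a solution exactly when

$$E^+(t_n,T_n)=E^-(t_n,T_{n-1}). \tag{7}$$

**Lemma 2.** Let $\Omega\ne1,2$. There is $T_->2\pi$ such that, for small $\varepsilon$, all periodic solutions but at most two are such chains of arcs. Every solution homoclinic to the hilltop is a finite chain whose first and last arcs are infinite.

We define the finite-period Melnikov function

$$M(t,T)=\varepsilon^{-1}\bigl[E^-(t,T)-E^+(t,T)\bigr].$$

By (a), it is holomorphic, bounded uniformly in $T$, and invariant under $(t,\varepsilon)\mapsto(-t,-\varepsilon)$. In particular $\partial_\varepsilon M=0$ at $t=\varepsilon=0$. At $\varepsilon=0$ it is even in $t$ and affine in $f$, and the term containing $f$ is a first harmonic in $t$. Thus, for bounded complex $t$,

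$$M(t,T)=-J_0(T)+fJ_1(T)\cos\Omega t+O(\varepsilon|t|+\varepsilon^2). \tag{8}$$

The Schwarz lemma in $\varepsilon$, applied to (6), gives in the same range as (6)

$$\partial_TM(t,T+v)=O(Te^{-T}). \tag{9}$$

If $f=0$ or $T\in p\mathbb Z$, then $\varepsilon M$ is the change of $H$ along one arc. Since $\dot H=-\varepsilon\dot y^2+\varepsilon f\Omega y\cos\Omega t$, the integrals in Appendix A give

$$J_0=\int_0^T\dot y_T^2\,dt=\tfrac65-72Te^{-T}(1+o(1)), \tag{10}$$

$$f_cJ_1=f_c\,\Omega\int_0^Ty_T\cos\Omega t\,dt=\tfrac65+O(e^{-T})\qquad(T\in p\mathbb Z). \tag{11}$$

By (9), $f_cJ_1=\frac65+O(Te^{-T})$ for every $T$. Therefore, for all real $t$ and $T\ge T_-$,

$$M(t,T)\le C(Te^{-T}+\varepsilon^2)-c\,(\eta+\langle t\rangle^2). \tag{12}$$

## 3. Effect of a weak resonant excitation

We call (1) *chaotic* if its period map has a compact invariant set of positive topological entropy. Let $\mu_{\rm ch}$ be the infimum of the chaotic amplitudes $\mu\ge0$. Put

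$$L=\ln\frac1\varepsilon,\qquad \Gamma=\frac{\Omega^2\varepsilon^2L^6}{8\pi^8},\qquad \sigma_m=\frac{480\pi^8e^{-mp}}{\Omega^2\varepsilon^2L^5},\qquad \Phi=\max_{m\in\mathbb Z}\sigma_m(2-\sigma_m).$$

The factor $\Phi$ is a $p$-periodic function of $\ln(\varepsilon^2L^5)$. Its range is $[\cosh^{-2}(\pi/\Omega),1]$.

**Theorem.** Fix $\Omega\ne1,2$ and $\theta>0$, and let $\mu=\mu_c(1-\eta)$. For all sufficiently small $\varepsilon$:

1. If $(\Phi+\theta)\Gamma\le\eta\le1$, then (1) is not chaotic.
2. If $0\le\eta\le(\Phi-\theta)\Gamma$, then (1) is chaotic.
3. If $C\varepsilon^2\le\eta\le1$, the hilltop solution has no homoclinic orbit.

Consequently

$$\boxed{\ \mu_{\rm ch}=\mu_c\left[1-\bigl(\Phi+o(1)\bigr)\frac{\omega^2\alpha^2}{8\pi^8\delta^2}\,\ln^6\frac{\sqrt\delta}{\alpha}\right].} \tag{13}$$

For example, set $\mu$ equal to the uncontrolled Melnikov amplitude and apply a control in antiphase: $\Psi=\pi$, $0<F<1$. Then $\eta=F$. Formula (2) predicts suppression for every such $F$. In fact the control fails for $F\le(\Phi-\theta)\Gamma$ and succeeds for $F\ge(\Phi+\theta)\Gamma$.

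Both proofs use the form of (7) near a resonance $\tau=mp$. Write

$$t_n=n\tau+q_n,\qquad v_n=q_{n+1}-q_n=T_n-\tau,\qquad A^2=\tau e^{-\tau},\qquad \kappa=E_0'(\tau).$$

Equation (7) says that

$$E^+(t_n,T_n)-E^+(t_n,T_{n-1})=\varepsilon M(t_n,T_{n-1}).$$

For small $v_n$, $v_{n-1}$ and $\varepsilon\tau$, estimate (6) turns this into

$$v_n-v_{n-1}=\frac\varepsilon\kappa\bigl(1+O(\varepsilon\tau+|v_n|+|v_{n-1}|)\bigr)\,M(q_n,\tau+v_{n-1}). \tag{14}$$

Suppose that $\sigma=\sigma_m\asymp1$ and $\eta=O(\Gamma)$. Then $\tau\sim2L$, $A\asymp\varepsilon L^3$ and $60A^2\sim2\sigma\Gamma$. For complex $q_n=O(A)$, equations (4) and (8)–(11) give

$$q_{n+1}-2q_n+q_{n-1}=\frac{\varepsilon e^\tau}{60}\Bigl[2\sigma\Gamma-\eta-\tfrac12\Omega^2q_n^2+o(\Gamma)\Bigr]. \tag{15}$$

Without the error term this is an area-preserving Hénon map. If $2\sigma\Gamma>\eta$, it has a saddle. The derivative of the right side there is

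$$\frac{\varepsilon e^\tau}{60}\,\Omega\sqrt{2(2\sigma\Gamma-\eta)}=\frac{\nu^2}{L^2},\qquad\text{where}\qquad \Bigl(\frac{\nu}{2\pi^2}\Bigr)^4=\frac{2\sigma-\eta/\Gamma}{\sigma^2}. \tag{16}$$

Its separatrices split by about $e^{-2\pi^2L/\nu}=\varepsilon^{2\pi^2/\nu}$, while the dissipation per turn is about $\varepsilon\tau$. The two balance at $\nu=2\pi^2$, that is, at $\eta=\sigma(2-\sigma)\Gamma$. The next two sections prove that this balance decides the global dynamics.

## 4. Regular solutions

If $T_n\ge T_{n-1}$, then (5) and (7) give

$$\varepsilon M(t_n,T_n)=E^-(t_n,T_n)-E^-(t_n,T_{n-1})\ge0. \tag{17}$$

At the last maximum of a hilltop homoclinic solution, $T_n=\infty$. By (12), inequality (17) is then impossible for $\eta\ge C\varepsilon^2$. This proves part 3.

For part 1 we use Katok's theorem [13]. Every neighbourhood of a compact invariant set of positive entropy of a smooth surface diffeomorphism contains periodic orbits of arbitrarily large least period. By Lemma 2, it suffices to show that every periodic chain has $T_n\equiv\tau$ for some $\tau\in p\mathbb Z$ with $\tau\le2L$.

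Suppose this fails along a sequence $\varepsilon\to0$. We pass to subsequences freely. Since $\eta\gg\varepsilon^2$, the term $\varepsilon^2$ in (12) may be dropped.

**Step 1. The longest arc.** Let $T^*=\max T_n$. By (12) and (17),

$$T^*e^{-T^*}\ge c\eta\ge c\,\varepsilon^2L^6. \tag{18}$$

Thus $T^*\le2L$, so (6) applies to every arc and

$$E_0(T_n)-E_0(T_{n-1})=\varepsilon\,(1+O(\varepsilon L))\,M(t_n,T_{n-1}). \tag{19}$$

With (4) and (12), this bounds the upward steps: $T_n-T_{n-1}\le C\varepsilon L$.

**Step 2. The periods stay near one resonance.** We claim that, for some $\tau\in p\mathbb Z$, the number $\bar v=\max|T_n-\tau|$ is $o(1)$ if $T^*$ is bounded, and $O(A)$ if $T^*\to\infty$.

Let $T^*$ be bounded, so that $|T_n-T_{n-1}|=O(\varepsilon)$. For $T\notin p\mathbb Z$, the sums $\sum_{j=1}^N\cos\Omega(t+jT)$ are bounded uniformly in $N$ and $t$, while $J_0(T)>0$. By (8) and (19), there is a fixed $N$ such that $T_{n+N}<T_n$ whenever $T_n$ is in a fixed neighbourhood of $T$. A periodic sequence with small steps cannot enter a smaller neighbourhood, because it could never climb back. So the $T_n$ accumulate only at multiples of $p$. Since the steps are small, they accumulate at just one.

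Let $T^*\to\infty$, and put $a^2=T^*e^{-T^*}$. By (18), upward steps are $o(a)$. We have $\langle t_n\rangle+\langle t_{n+1}\rangle\ge\langle T_n\rangle$. Adding two consecutive instances of (19) and using (12), we find, for a large fixed $K$,

$$T_n\ge T^*-1\ \text{ and }\ \langle T_n\rangle\ge Ka\quad\Longrightarrow\quad T_{n+1}<T_{n-1}. \tag{20}$$

Taking $T_{n+1}=T^*$ shows that $T^*$ is within $(K+1)a$ of some $\tau\in p\mathbb Z$.

Suppose that some $T_j<\tau-(K+3)a$. Let $n+1$ be the first index after $j$ with $T_{n+1}\ge\tau-(K+2)a$. Then $n>j$ and (20) applies, so $T_{n-1}>T_{n+1}$. This contradicts the choice of $n$. Since $a\sim A$, the claim follows.

**Step 3. The phases are locked.** We show that $q_n$ is periodic and, after translation by a multiple of $p$, is $O(A)$. By (14),

$$v_n-v_{n-1}<\frac\varepsilon\kappa\,\chi(q_n),\qquad \chi(q)=b_1\cos\Omega q-b_0. \tag{21}$$

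For bounded $T^*$, use (8) and take $b_0=J_0(\tau)/2$ and $b_1=J_1(\tau)\lim f$. Otherwise use (12) and take $b_1=c$ and $b_0=c-CA^2$.

We have $b_1>b_0>0$, since $v_n$ cannot decrease at every step. Hence $\chi\ge0$ exactly on $[-B,B]+p\mathbb Z$, with $B<p/4$ and $B=O(A)$.

Suppose all $v_n>0$. Multiply (21) by $v_n+v_{n-1}$ and sum over a period. The left side vanishes. The right side is a positive multiple of a fine trapezoidal sum for $\int\chi$ over whole periods, so it is negative. This is a contradiction. Reversing the order of the sequence excludes the case of all $v_n<0$.

There is therefore a local minimum $q_j$, with $v_{j-1}\le0\le v_j$. By (21) we may assume $|q_j|\le B$. While $v_j,\dots,v_n\ge0$, the same summation, started with $v_j^2\le v_j(v_j-v_{j-1})$, gives

$$0\le\frac\kappa\varepsilon v_n^2\le\sum_{i=j}^{n-1}v_i\bigl(\chi(q_i)+\chi(q_{i+1})\bigr)+v_n\chi(q_n).$$

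If $q_n\in[B,p-B]$, the last term is nonpositive. The error bound for the trapezoidal rule then yields

$$\int_{-B}^{q_n}\chi\,dq\ge-C\bar v^2(q_n+B).$$

For bounded $T^*$ this excludes a fixed interval ending at $p-B$, because the integral over a full period is $-b_0p$. For $T^*\to\infty$ the integral is at most $CA^2q_n-cq_n^3$, which excludes $[C'A,p-B]$ for large $C'$.

In both cases the excluded interval is much longer than a step, so the ascending run stops before crossing it. The same holds backwards for the descending run that ends at $q_j$. Every index belongs to such a run. Hence the whole sequence lies between two consecutive translates of a gap, which proves the assertion.

**Step 4. Continuation to complex time.** Write $\Delta u(s)=u(s+1)-u(s)$. For an $N$-periodic holomorphic function $u$, let $|u|_r$ be its supremum on $|\operatorname{Im}s|\le r$. Let $\|u\|_r$ be its largest $L^2(0,N)$ norm on horizontal lines in that strip. For sequences, $\|\cdot\|$ is the $\ell^2$ norm over a period.

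**Lemma 3.** For small $h$ there is a linear operator $\mathcal I$, commuting with the shift, that interpolates real $N$-periodic sequences by real $N$-periodic entire functions. It satisfies

$$\|\mathcal Iz\|_0\asymp\|z\|,\qquad \|(\mathcal Iz)'-\Delta\mathcal Iz\|_0\le C\|\Delta^2z\|.$$

Let holomorphic maps $U_h$ converge to $U_0$ uniformly on each ball of $\mathbb C^2$ as $h\to0$. Let $(z_n)$ be real periodic orbits of $z\mapsto z+hU_h(z)$, bounded by $K_0$. Suppose every solution of $\dot z=U_0(z)$ that is real and bounded by $K_0$ on $\mathbb R$ extends to $|\operatorname{Im}t|\le\rho$ with bound $K$. Then, for small $h$ and uniformly in $N$, the function $Z=\mathcal Iz$ satisfies

$$|Z|_{\rho/h}\le K+1,\qquad \|Z'\|_{\rho/h}\le h^{-C}\|\Delta z\|.$$

Take $h=1/L$ and

$$z_n=(X_n,Y_n)=\Bigl(\frac{q_n}{A},\frac{v_n}{hA}\Bigr),\qquad \lambda=\frac{\varepsilon A}{\kappa h^2}\asymp\frac{\varepsilon\tau L^2}{A}.$$

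By (18), $\lambda$ is bounded. Also $M=O(A^2)$ for complex $q=O(A)$ and small $v$. Equation (14) therefore gives $|\Delta^2X_n|\le Ch^2$. Since $X_n$ is bounded, $Y_n$ is bounded too.

By (6), equation (7) can be solved for $v_n$. It defines a map $z\mapsto z+hU_h(z)$ as in Lemma 3, with $\Delta X=hY$. There are two cases.

- If $\lambda\to0$, then $U_0=(Y,0)$. Its bounded solutions are constant.
- Otherwise $\sigma_m\asymp1$ and $\eta=O(\Gamma)$, so (15) applies. Then $U_0=(Y,d_0-d_1X^2)$ with $d_1>0$. If $d_0\le0$, bounded solutions are again constant. If $d_0>0$, the limit equation is affinely equivalent to $\ddot w=\nu^2(w-w^2)$, with $\nu$ the limit of the value in (16).

In the last situation $\eta/\Gamma\ge\sigma(2-\sigma)+\theta$, so $\nu<2\pi^2$. By Appendix A, the bounded solutions are uniformly bounded on every strip of half-width less than $\pi/\nu$.

In every case Lemma 3 applies with a fixed $\rho$ satisfying

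$$2\pi\rho>1. \tag{22}$$

Summation by parts and the recurrence give

$$\|\Delta Y\|^2\le\|Y\|\,\|\Delta^2Y\|\le C\|\Delta X\|\bigl(\|\Delta X\|+\|\Delta Y\|\bigr),$$

so $\|\Delta Y\|\le C\|\Delta X\|$. Put $Q=\mathcal Iq$ and $r=\rho L$. We obtain $|Q|_r\le CA$, $|\Delta Q|_r\le ChA$ and

$$\|Q'\|_r\le L^C\|\Delta Q\|_0,\qquad \|Q'-\Delta Q\|_0\le Ch\|\Delta Q\|_0. \tag{23}$$

**Step 5. An area balance.** Define

$$G(q,q')=e^{\varepsilon q}E^+(q,\tau+q'-q),\qquad \tilde G(q,q')=e^{\varepsilon q'}E^-(q',\tau+q'-q).$$

By (5), the form $\tilde G\,dq'-e^{-\varepsilon\tau}G\,dq$ is closed on a band around the diagonal. Integrate it over the closed curve $(Q(s),Q(s+1))$, $0\le s\le N$, where $N$ is the period of $q_n$. With

$$\mathcal R(s)=G(Q(s),Q(s+1))-\tilde G(Q(s-1),Q(s)),$$

the result is

$$\int_0^N\mathcal R\,Q'\,ds=(1-e^{-\varepsilon\tau})\int_0^NG(Q(s),Q(s+1))\,Q'(s)\,ds. \tag{24}$$

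On the right, $\int G(Q,Q)Q'\,ds=0$, and $\partial_{q'}G=\kappa(1+o(1))$. By (23), the right side is at least $c\,\varepsilon\kappa\|\Delta Q\|_0^2$.

On the left, $\mathcal R$ vanishes at the integers by (7). Regard it as a function of $(q_n,v_{n-1},v_n)$. On complex domains $q=O(A)$, $v=O(hA)$ it is $O(\kappa hA+\varepsilon A^2)=O(\kappa hA)$. Cauchy's estimates bound its partial derivatives by $C\kappa$. Hence $\|\mathcal R'\|_r\le C\kappa\|Q'\|_r$. Integrating from the zeros gives $\|\mathcal R\|_r\le C\kappa r\|Q'\|_r$.

The sum of $\mathcal RQ'$ over the integers of one period is zero. By Poisson summation,

$$\int_0^N\mathcal RQ'\,ds=-\sum_{j\ne0}\int_0^N\mathcal RQ'\,e^{-2\pi ijs}\,ds.$$

Shifting the contours to $\operatorname{Im}s=\pm r$ bounds this by $Ce^{-2\pi r}\|\mathcal R\|_r\|Q'\|_r$. Thus (23) and (24) give

$$c\,\varepsilon\,\|\Delta Q\|_0^2\le\varepsilon^{2\pi\rho}L^C\,\|\Delta Q\|_0^2 .$$

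By (22), $\Delta Q=0$. Hence $T_n\equiv\tau$, a contradiction. Part 1 is proved. ∎

## 5. Chaotic solutions

Choose $m$ attaining the maximum in $\Phi$, so that $\Phi/2\le\sigma\le2$. Under the hypothesis of part 2, the number $\nu$ in (16) is bounded and satisfies $\nu\ge2\pi^2+c$.

We need a smaller error than in (15). Let $M_2$ be the quadratic Taylor polynomial of $M(\cdot,\tau)$ at $0$. For complex $q_{n-1},q_n,q_{n+1}=O(A)$, equations (9) and (14) give

$$v_n-v_{n-1}=\frac\varepsilon\kappa\bigl[M_2(q_n)+O(A^3)\bigr].$$

By (15), $M_2$ has two real roots, at a distance of order $A$ from each other. Send the lower root to $0$ and the upper one to $1$ by an affine change of variable. Then (7) becomes

$$k^{-2}(X_{n+1}-2X_n+X_{n-1})=X_n-X_n^2+O(A),\qquad k=\frac{\nu+o(1)}{L}. \tag{25}$$

The error is a holomorphic function of $(X_{n-1},X_n,X_{n+1})$ on any fixed ball.

Use the coordinates $\bar X=(X_0+X_1)/2$ and $Y=(X_1-X_0)/k$. To find the unstable manifold, solve (25) for $n\le0$ with prescribed $Y$, near the sequence $y_\infty((n-\frac12)k)$.

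The linearised problem has an inverse bounded in the supremum norm, uniformly in $k$. Indeed, it has Fredholm index zero. If the bound failed, the maximum principle and compactness would give a nonzero bounded solution of $\ddot w=(1-2y_\infty)w$ on $(-\infty,0]$ with $\dot w(0)=0$. Such a solution must be a multiple of $\dot y_\infty$, but $\ddot y_\infty(0)\ne0$.

The implicit function theorem now describes a piece of the unstable manifold as

$$\bar X=g(Y)+O(A).$$

Here $g$ belongs to the Hénon map, that is, to (25) without the error. It is holomorphic and uniformly bounded on a fixed disc $|Y|\le3c$. Reversing $n$ gives the stable manifold as $\bar X=g(-Y)+O(A)$.

We use the following theorem, proved by Gelfreich and Brännström [14], with $a_0\neq0$ due to Gelfreich and Sauzin [15]. *Let $\Lambda\downarrow1$ be the saddle multiplier of the area-preserving Hénon map. The homoclinic invariant of each primary homoclinic orbit is*

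$$\pm2\pi\,(a_0+o(1))\,(\ln\Lambda)^{-2}e^{-2\pi^2/\ln\Lambda},\qquad a_0\ne0.$$

The invariant is the area spanned by the tangents of the two naturally parametrised separatrices.

In our case $\ln\Lambda=k+O(k^3)$, and the scalings contribute only powers of $k$. So the odd function $d(Y)=g(Y)-g(-Y)$ satisfies

$$|d'(Y_0)|\ge e^{-(2\pi^2+o(1))/k}$$

at some real $Y_0$ with $|Y_0|\le c$.

Approximate $d$ on $[-c,c]$ by its Taylor polynomial of degree $\lceil40/k\rceil$. The errors in $d$ and $d'$ are $O(e^{-40/k})$. Markov's inequality for the derivative of a polynomial then gives

$$\max_{[-c,c]}|d|\ge e^{-(2\pi^2+o(1))/k}=\varepsilon^{2\pi^2/\nu+o(1)}\gg A,$$

because $A=O(\varepsilon L^3)$.

Since $d$ is odd, the difference of the two perturbed graphs takes both signs. It is analytic, so it changes sign at an isolated zero. Thus a hyperbolic solution of (3) of period $\tau$ has a homoclinic orbit along which its manifolds cross topologically. By the theorem of Burns and Weiss [16], such a crossing implies positive topological entropy. Part 2 is proved. ∎

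## 6. Last remarks and conclusions

Equation (13) gives the first correction to (2) as a threshold of chaos. The correction is negative, so the Melnikov condition is not necessary for chaos in (1), however weak the damping. By parts 2 and 3, horseshoes already exist on a range of amplitudes where the hilltop has no homoclinic orbit. They arise in a subharmonic resonance of order $m\sim(\Omega/\pi)\ln(1/\varepsilon)$. Successive resonances take this role as $\varepsilon$ decreases, which causes the oscillation of $\Phi$.

The result is asymptotic at fixed frequency, and the gap is numerically small. It concerns horseshoes and makes no claim about chaotic attractors.

The frequencies $\Omega=1,2$ are excluded only because Lemma 2 does not treat resonance at the bottom of the well. Part 2, and hence $\mu_{\rm ch}<\mu_c$, holds at these frequencies too.

## Appendix A

**Unperturbed orbits.** The function $(V+\frac16)/V'^2=\frac1{3y}+\frac1{6y^2}$ is strictly convex for $y>0$. By Chicone's criterion [17], the period therefore has a positive derivative with respect to the energy.

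For large $T$, near the saddle, $y_T\sim6e^{-t}+6e^{t-T}$. This fixes the constant in the standard logarithmic asymptotics $T=\ln(72/|E|)+o(1)$, $dT/dE\sim1/|E|$, and gives (4). Formula (10) follows from $dJ_0/dE=T$ and $\int\dot y_\infty^2\,dt=\frac65$.

The function $y_T$ is elliptic, with periods $T$ and $2i\rho_T$. Modulo periods, its only pole has principal part $-6(t-i\rho_T)^{-2}$. With $y_+=\max y_T$,

$$\rho_T=\int_0^\infty\frac{du}{\sqrt{2\,[V(y_++u)-V(y_+)]}}.$$

This is a smooth decreasing function of $y_+\in(1,\frac32]$, equal to $\pi$ at $y_+=\frac32$. Hence $\rho_T>\pi$ and $\rho_T=\pi+O(e^{-T})$.

All bounded real solutions are thus holomorphic for $|\operatorname{Im}t|<\pi$. By compactness of the filled loop, they are uniformly bounded on smaller strips. For $T\in p\mathbb Z$, the residue theorem gives

$$\int_0^Ty_T\cos\Omega t\,dt=\frac{6\pi\Omega}{\sinh\rho_T\Omega},$$

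which proves (11).

**Proof of Lemma 1.** Consider $w\mapsto\ddot w-(1-2y_T)w$ on $[0,T]$ with Neumann conditions. Let $\varphi$ solve the variational equation with $\varphi(0)=1$ and $\dot\varphi(0)=0$. Differentiating $\dot y_T(T)=0$ with respect to $T$ gives

$$\dot\varphi(T)=\ddot y_T(0)^2/E_0'(T)\ne0,$$

so the operator is invertible.

Its inverse is bounded from $C^0$ to $C^2$ uniformly in $T$. Otherwise there are approximate null vectors of norm one with $T\to\infty$. By the maximum principle, their extrema stay at a bounded distance from an end. A limit would be a nonzero bounded solution on a half-line with $\dot w(0)=0$, which is impossible as in Sec. 5.

For a period $T+v$, rescale time to $[0,T]$. This changes the equation by $O(|v|/T)$. The holomorphic implicit function theorem gives the arc, its local uniqueness and the bounds in (a). The same argument works on half-lines, and local uniqueness identifies the limits as $T\to\infty$. The symmetry in (a) holds because (3) and $H$ are invariant under $(t,\varepsilon)\mapsto(-t,-\varepsilon)$.

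Now take an arc on $[t_0,t_1]$. Let $\varphi$ and $\tilde\varphi$ solve its variational equation with data $(1,0)$ at $t_0$ and at $t_1$, respectively. At the ends $\partial_yH=-\ddot y$. Differentiating the boundary conditions gives

$$\partial_TE^+=\frac{\ddot y(t_0)\ddot y(t_1)}{\dot\varphi(t_1)},\qquad \partial_TE^-=-\frac{\ddot y(t_0)\ddot y(t_1)}{\dot{\tilde\varphi}(t_0)}.$$

The Wronskian gives $\dot\varphi(t_1)=-e^{-\varepsilon T}\dot{\tilde\varphi}(t_0)$. This quantity never vanishes, by invertibility of the linearised problem. Its sign is therefore the same as at $\varepsilon=0$, and (5) follows.

Finally, $\int_0^Ty_T\,dt\le C$, so the unperturbed variational propagator is bounded by $Ce^{|t-t'|}$. The perturbation changes its coefficients by $O(|\varepsilon|+|v|/T)$. By Gronwall's inequality, $\dot\varphi(t_1)$ changes by $O((|\varepsilon|T+|v|)e^T)$. Its unperturbed value is of order $e^T$, which proves (6). ∎

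**Proof of Lemma 2.** Let $y$ be a solution bounded on $\mathbb R$. Evaluating (3) near its infimum gives $y\ge-C\varepsilon$. If $S=\sup y$ were unbounded along a sequence, suitable rescalings $y(t_0+t/\sqrt S)/S$ would converge to a nonzero bounded solution of $\ddot w=-w^2$. Concavity excludes this. So bounded solutions are uniformly bounded. As $\varepsilon\to0$, every limit of their translates is a bounded unperturbed solution.

Near the bottom put $y=1+\varepsilon\beta+w$, with $\beta=f\sin\Omega t/(\Omega^2-1)$. The function $W=\frac12(\dot w^2+w^2)+\frac13w^3$ satisfies

$$\dot W=-\varepsilon(\dot w^2+2\beta w\dot w)+O(\varepsilon^2|\dot w|).$$

On an interval of fixed length $D\in p\mathbb Z$, we have $w=a\cos(t+t_0)+O_D(a^2+\varepsilon a+\varepsilon^2)$, where $a$ is the initial amplitude. Since $\Omega\ne2$, for $a\ge\varepsilon$ the change of $W$ is

$$-\varepsilon a^2\bigl[D/2+O(1)+O_D(a+\varepsilon/a)\bigr].$$

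For large $D$ this is negative when $C\varepsilon\le a\le a_*$, with $a_*$ fixed. A solution reaching $a\le a_*/2$ is thus trapped near the bottom. If it is periodic, then $w=O(\varepsilon)$.

The difference $u$ of two such periodic solutions satisfies

$$\ddot u+\varepsilon\dot u+(1+\varepsilon b)u=0,\qquad b=2\beta+(w_1+w_2)/\varepsilon.$$

On each interval, $b$ is a bounded sum of harmonics of frequencies $\Omega$ and $1$, up to $O_D(\varepsilon)$. The same calculation makes $u^2+\dot u^2$ decrease unless $u=0$. So there is at most one such solution. By the maximum principle, only the hilltop solution stays near the saddle for all time.

Every other periodic or hilltop homoclinic solution avoids a fixed neighbourhood of the centre. Each of its nonconstant limits has a nondegenerate maximum with $y\ge1+c$. Cut the solution at its maxima above $1$.

A piece of bounded length $T$ is close to $y_T$ by continuous dependence. A piece of diverging length tends to the loop at its ends. In between it tends to the saddle, since any other limit would produce another maximum. Each piece is thus uniformly close to $y_T$, with $T$ bounded away from $2\pi$. By uniqueness it is an arc of Lemma 1. ∎

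## Appendix B

**Proof of Lemma 3.** That complex-time singularities govern exponentially small effects is the principle behind [10,18]. We use it through a windowed sampling series. Put $\ell=\ln(1/h)$ and

$$\mathcal Iz(s)=\sum_nz_n\,\frac{\sin\pi(s-n)}{\pi(s-n)}\,\zeta(s-n),\qquad \zeta(s)=\Bigl(\frac{\sin hs}{hs}\Bigr)^2 .$$

For a function $u$, let $\mathcal Iu$ interpolate its values at the integers.

The Fourier transform of the kernel is nonnegative and supported in $[-4,4]$, and its $2\pi$-translates sum to $1$. Hence $\|\mathcal Iz\|_0\asymp\|z\|$. Summing the kernel gives $|\mathcal Iz|_2\le C\ell\sup|z_n|$.

The multipliers $e^{\pm\xi}$, $i\xi/(e^{i\xi}-1)$ and $(i\xi-e^{i\xi}+1)/(e^{i\xi}-1)^2$ are smooth on $[-4,4]$. So, for $u$ in the range of $\mathcal I$,

$$\|u\|_{r+1}\le C\|u\|_r,\qquad\|u'\|_r\le C\|\Delta u\|_r,\qquad\|u'-\Delta u\|_r\le C\|\Delta^2u\|_r. \tag{B.1}$$

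Now let $u$ be any periodic function holomorphic on $|\operatorname{Im}s|\le r$, where $2\le r\le\rho/h$. Integrating over the two boundary lines, the residue theorem gives

$$u(s)-\mathcal Iu(s)=\frac1{2\pi i}\oint\frac{u(s')\,\zeta(s-s')\,\sin\pi s}{(s'-s)\sin\pi s'}\,ds'.$$

On horizontal lines with $1\le|\operatorname{Im}s|\le2\rho/h$, the $L^1$ norm of $\zeta(s)/s$ is at most $C\ell$. Thus, for $0\le r'\le r-1$,

$$\|u-\mathcal Iu\|_{r'}\le C\ell\,e^{-\pi(r-r')}\|u\|_r,\qquad \|\mathcal Iu\|_r\le C\ell\,\|u\|_r. \tag{B.2}$$

The second bound follows from the first and (B.1). Both (B.1) and (B.2) are convolution estimates, so they also hold for $|\cdot|_r$.

We bound $Z$ by continuity in $r$. Since $\Delta z=O(h)$, we have $|Z'|_2\le Ch\ell$, and so $|Z|_2\le K+o(1)$. Suppose that $|Z|_r\le K+1$ for some $r\in[2,\rho/h]$. The identities

$$\Delta Z=h\,\mathcal I\,U_h(Z),\qquad \Delta^2Z=h\,\mathcal I\,\Delta U_h(Z)$$

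give

$$|Z'|_r\le Ch\ell,\qquad|\Delta^2Z|_r\le Ch^2\ell^2,\qquad\|\Delta^2Z\|_r\le Ch\ell\,\|\Delta Z\|_r. \tag{B.3}$$

On $|\operatorname{Im}s|\le r-\ell$, estimates (B.1) and (B.2) then give

$$Z'=h\bigl(U_0(Z)+o(1)\bigr).$$

By compactness, each $z_n$ is within $o(1)$ of a point on a real solution of $\dot z=U_0(z)$ bounded by $K_0$. Gronwall's inequality along the vertical line through $n$ gives $|Z(n+iy)|\le K+o(1)$ for $|y|\le r-\ell$.

Every point of the strip is within $\ell+1$ of these segments, or of the integers if $r\le\ell$. By (B.3), covering that distance costs $O(h\ell^2)$. Hence $|Z|_r\le K+o(1)$, and the bound extends to $r=\rho/h$.

Finally, (B.1) and (B.3) give $\|(\Delta Z)'\|_r\le Ch\ell\|\Delta Z\|_r$. Gronwall's inequality in $r$ yields

$$\|\Delta Z\|_{\rho/h}\le e^{C\rho\ell}\|\Delta Z\|_2\le h^{-C}\|\Delta z\|.$$

One more use of (B.1) bounds $Z'$. ∎

## References

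1. J.M.T. Thompson, Proc. R. Soc. Lond. A 421 (1989) 195.
2. G. Litak, A. Syta, M. Borowiec, *Suppression of chaos by weak resonant excitations in a nonlinear oscillator with a non-symmetric potential*, arXiv:nlin/0412073.
3. R. Chacón, *Melnikov method approach to control of homoclinic and heteroclinic chaos by weak harmonic excitations*, arXiv:nlin/0411052.
4. S. Lenci, G. Rega, J. Vib. Control 9 (2003) 281.
5. N.K. Gavrilov, L.P. Shilnikov, Math. USSR Sb. 17 (1972) 467; 19 (1973) 139.
6. B. Greenspan, P. Holmes, SIAM J. Math. Anal. 15 (1984) 69.
7. J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.
8. A.D. Morozov, *Quasi-Conservative Systems: Cycles, Resonances and Chaos*, World Scientific, 1998.
9. S.V. Gonchenko, C. Simó, A. Vieiro, Nonlinearity 26 (2013) 621.
10. E. Fontich, C. Simó, Ergodic Theory Dynam. Systems 10 (1990) 295.
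11. V. Gelfreich, V. Naudot, *Width of the homoclinic zone in the parameter space for quadratic maps*, Experiment. Math. 18 (2009), no. 4.
12. X.-B. Lin, Proc. Roy. Soc. Edinburgh A 116 (1990) 295.
13. A. Katok, Publ. Math. IHÉS 51 (1980) 137.
14. V. Gelfreich, N. Brännström, *Asymptotic series for the splitting of separatrices near a Hamiltonian bifurcation*, arXiv:0806.2403, Main Theorem. The leading term appears in V. Gelfreich, Physica D 136 (2000) 266.
15. V. Gelfreich, D. Sauzin, Ann. Inst. Fourier 51 (2001) 513.
16. K. Burns, H. Weiss, Commun. Math. Phys. 172 (1995) 95.
17. C. Chicone, J. Differential Equations 69 (1987) 310.
18. D. Treschev, O. Zubelevich, *Introduction to the Perturbation Theory of Hamiltonian Systems*, Springer, 2010.
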